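\documentclass[a4paper,12pt]{article}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem*{Ass}{Assumption (A)}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\mathbb L}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\U}{\mathbb U}
\newcommand{\M}{\mathbb M}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Sb}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\un}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\sc\Large A Donsker Theorem for Synchronized\\ Fleming-Viot Particle Systems}
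\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a synchronized Fleming-Viot system, $N$ copies of a killed Markov process run until $K$ of them are dead, and these are then restarted from survivors. C\'erou, Guyader and Rousset proved a central limit theorem for one bounded test function when $K/N$ converges in $(0,1)$. We prove that, for an arbitrary sequence $K=K_N$, the fluctuations are asymptotically tight over a countable class of path functionals if and only if the class is Donsker for the law of the process. We also identify all the limits. They are Gaussian when $K/N$ tends to $0$ or $1$, but need not be so in between. The only assumption is the one that makes the branching rule meaningful: the killing time has no atom.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Markov process $X$ that starts from a law $\eta_0$ on a set $F$ and is sent for good to a cemetery point $\partial\notin F$ at a killing time $\zeta$. A finite horizon $T$ is fixed throughout. With the convention $\ph(\partial)=0$, the quantities to be estimated are
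$$p_t:=\P(\zeta>t)\qquad\text{and}\qquad\gamma_t(\ph):=\E[\ph(X_t)],\qquad 0\le t\le T.$$
We suppose that $0<p_T<1$. The following system, designed for small values of $p_T$, was studied by C\'erou, Guyader and Rousset \cite{cgr}.

\begin{Def}[Synchronized Fleming-Viot system]\label{def}
Let $1\le K<N$.
\begin{itemize}
\item Initialization: $N$ particles are drawn independently from $\eta_0$.
\item Evolution: they move as independent copies of $X$ up to the $K$-th killing.
\item Branching: at that instant $K$ new particles are born. Each one independently picks a uniform parent among the $N-K$ survivors and starts from its position.
\item The last two steps are repeated up to time $T$.
\end{itemize}
\end{Def}

Write $\theta_N:=1-K/N$. Let $\tau_1<\tau_2<\dots$ be the branching times and $\cB_t$ the number of them in $[0,t]$. The usual estimators are
$$\gamma^N_t(\ph):=\frac{\theta_N^{\cB_t}}{N}\sum_{n\text{ alive at }t}\ph(X^n_t)\qquad\text{and}\qquad p^N_t:=\gamma_t^N(\un_F).$$
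The system also estimates the law $\mu$ of the whole path $(X_t)_{t\le T}$. Give each newborn particle the past of its parent, so that every particle $n$ has a path $X^n$ on $[0,T]$ and a killing time $\zeta^n\in(0,T]\cup\{\infty\}$. As in \cite{bgglr}, set
\begin{equation}\label{muN}
\mu^N:=\frac1N\sum_{n}w_n\delta_{X^n},\qquad w_n:=\theta_N^{\#\{j\ge1:\ \tau_j<\zeta^n\}},
\end{equation}
the sum being over all particles ever created. This is a probability measure. It gives mass $p^N_t$ to $\{\zeta>t\}$, and its marginal on $F$ at time $T$ is $\gamma^N_T$. Our object of study is the field
$$\Z^N:=\sqrt N\,(\mu^N-\mu).$$

The main theorem of \cite{cgr} states that $\sqrt N(\gamma^N_T(\ph)-\gamma_T(\ph))$ is asymptotically normal when $\theta_N\to\theta\in(0,1)$ and $\ph$ is bounded. Besides an atomless killing time, it requires four conditions. The system does not explode; the martingale $\E[\ph(X_T)|X_t]$ has no fixed time of discontinuity; each equation $p_t=\theta^j$ has at most one solution; and $p_T$ is not a power of $\theta$. The case $K=1$ was treated in \cite{cdgr}, building on the martingale of Villemonais \cite{v14}, and was applied to Adaptive Multilevel Splitting in \cite{ams}. Related central limit theorems cover a fixed $K$ in an idealized setting \cite{bgt}, and splitting with Metropolis moves \cite{cg}. These results concern one test function at a time. For particle systems with deterministic selection times, Del Moral and Ledoux \cite{dml} obtained uniform limit theorems under entropy conditions.\medskip

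The purpose of this paper is to find exactly when $\Z^N$ obeys a uniform limit theorem, and what the limit is. Theorem~\ref{main} shows that, whatever the sequence $K_N$, the classes of functions over which $\Z^N$ is asymptotically tight are those for which an i.i.d.\ sample from $\mu$ satisfies the uniform central limit theorem. This is the analogue of the theorem of Gin\'e and Zinn for the bootstrap \cite{gz}. The same theorem gives all the limits, without any of the four conditions above. Corollary~\ref{gauss} shows that non-Gaussian limits do occur, and Theorem~\ref{time} describes the fluctuations of $\gamma^N_t(\ph)$ uniformly in $(t,\ph)$.\medskip

Section~\ref{sec:main} contains the assumptions and the statements, and Section~\ref{sec:proof} the proofs. Computations on the limiting field are postponed to Section~\ref{sec:supp}.

\section{Main result}\label{sec:main}

\subsection{Assumptions}

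As in \cite{cgr}, $F$ is a measurable subset of a Polish space, and $X$ is a c\`adl\`ag time-homogeneous Markov process whose law depends measurably on the starting point. The point $\partial$ is isolated. The following assumption is in force everywhere. It excludes simultaneous killings, for which Definition~\ref{def} makes no provision.

\begin{Ass}
For every starting point in $F$ and every finite $t$, the event $\{\zeta=t\}$ has probability zero.
\end{Ass}

In particular $t\mapsto p_t$ is continuous. If infinitely many branchings occur before $T$, the estimators may be given any value. We will see that this has probability $O(1/N)$.\medskip

From now on $x$ denotes a path on $[0,T]$, $\zeta(x)=\infty$ if $x_T\in F$, and $\chi_t:=\un_{\zeta>t}$. Let $P_t(x,\cdot)$ be the law of the path which equals $x$ on $[0,t]$ and then evolves as $X$ from $x_t$. For $t\in[T,\infty]$, $P_t$ is the identity. These kernels are jointly measurable in $(t,x)$ and satisfy
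$$\mu P_t=\mu,\qquad P_sP_t=P_{s\wedge t}.$$
On $L^2(\mu)$, whose norm is denoted $\|\cdot\|_2$, $P_t$ is the conditional expectation given the path up to time $t$. The variance under a law $\nu$ is written $\V_\nu$.\medskip

By a \emph{class} we mean a countable set $\cC$ of $\mu$-integrable functions whose envelope
$$H(x):=\sup_{f\in\cC}|f(x)-\mu(f)|$$
is finite for all $x$. Countability avoids measurability issues, and finiteness of $H$ places $\Z^N$ in the space $\ell^\infty(\cC)$, with supremum norm $\|\cdot\|_\cC$. Let $\G^N:=N^{-1/2}\sum_{k\le N}(\delta_{\xi_k}-\mu)$, where the $\xi_k$ are i.i.d.\ with law $\mu$. The class is \emph{$\mu$-Donsker} if $\G^N$ converges in distribution in $\ell^\infty(\cC)$ to a tight limit. Convergence and asymptotic tightness in this space are understood as in \cite{vw}.

\subsection{The limiting field}

Every sequence $(K_N)$ has a subsequence along which
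\begin{equation}\label{regime}
\theta_N\to\theta\in[0,1]\qquad\text{and, if }0<\theta<1,\qquad\sqrt N(\theta_N-\theta)\to c\in[-\infty,\infty].
\end{equation}
For $v\in[p_T,1]$, let $[a(v),b(v)]:=\{t\le T:p_t=v\}$ and $\pi_v:=\mu(\,\cdot\,|\,\zeta>a(v))$. For $v<p_T$, set $a(v):=\infty$.

\paragraph{The case $\theta=1$.} Here $\Z$ is the centered Gaussian linear field on $L^2(\mu)$ with variance
\begin{equation}\label{var1}
\sigma^2(f):=p_T\V_\mu(f)+\int_{p_T}^1\Big[\V_\mu(P_{a(v)}f)+v\,\V_{\pi_v}(P_{a(v)}f)\Big]dv.
\end{equation}

\paragraph{The case $\theta<1$.} Let $m:=\max\{j\ge0:\theta^j\ge p_T\}$, with $0^0=1$. For $1\le j\le m$, write $a_j:=a(\theta^j)$, $b_j:=b(\theta^j)$ and, with limits in $L^2(\mu)$,
$$f_j^-:=\lim_{t\uparrow a_j}P_tf,\qquad f_j^+:=\lim_{t\downarrow b_j}P_tf.$$
The $j$-th branching will occur just before $a_j$ or just after $b_j$, and we record these choices in a vector $\eps\in\{-,+\}^m$. If $p_T=\theta^m$ and $\eps_m=+$, the last branching does not take place, and we set $m_\eps:=m-1$. Otherwise $m_\eps:=m$.

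Let $\U_0,\dots,\U_m$ be independent centered Gaussian linear fields on $L^2(\mu)$, with variance $\V_\mu(f)$ for $\U_0(f)$, and $(1-\theta)\V_{\pi_{\theta^i}}(f)$ for $\U_i(f)$, $i\ge1$. Define
\begin{equation}\label{Yeps}
\Y^\eps(f):=\sum_{j=1}^{m_\eps}(\theta^{j-1}-\theta^j)\sum_{i<j}\U_i(f_j^{\eps_j})+\theta^{m_\eps}\sum_{i\le m_\eps}\U_i(f).
\end{equation}
As computed in Section~\ref{sec:var}, this Gaussian variable has variance
\begin{equation}\label{vareps}
\sigma^2_\eps(f):=\theta^{m_\eps}\V_\mu(f)+(1-\theta)\sum_{j=1}^{m_\eps}\Big[\theta^{j-1}\V_\mu(f_j^{\eps_j})+\theta^{2j}\V_{\pi_{\theta^j}}(f_j^{\eps_j})\Big].
\end{equation}

Call the level $j$ \emph{critical for $f$} if $f_j^-\ne f_j^+$, or if $\theta^j=p_T$ and $\V_{\pi_{p_T}}(f)>0$. When $j$ is not critical for $f$, $\Y^\eps(f)$ does not depend on $\eps_j$. No level $l\ge j$ is critical for $\chi_{a_j}$, so $\Y^\eps(\chi_{a_j})$ depends only on $\eps_1,\dots,\eps_{j-1}$. We may thus define a random vector $\eps^*$ recursively by
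\begin{equation}\label{select}
\eps^*_j=-\quad\Longleftrightarrow\quad\Y^{\eps^*}(\chi_{a_j})\le c_j:=j\theta^{j-1}c.
\end{equation}
The limiting field is $\Z:=\Y^{\eps^*}$.

\subsection{Main result}

\begin{The}\label{main}
Let $1\le K_N<N$, $N\ge2$, be any sequence.
\begin{enumerate}[(i)]
\item For every class $\cC$, the sequence $(\Z^N)$ is asymptotically tight in $\ell^\infty(\cC)$ if and only if $\cC$ is $\mu$-Donsker.
\item Along any subsequence satisfying \eqref{regime}, the finite-dimensional distributions of $(\Z^N(f))_{f\in L^2(\mu)}$ converge to those of $\Z$.
\end{enumerate}
Consequently, if \eqref{regime} holds, $\Z^N$ converges in distribution in $\ell^\infty(\cC)$ to a tight limit if and only if $\cC$ is $\mu$-Donsker, and the limit is $\Z$.
\end{The}

For a single integrable $\ph$, (i) says that $\sqrt N(\gamma^N_T(\ph)-\gamma_T(\ph))$ is tight if and only if $\gamma_T(\ph^2)<\infty$. The limit is Gaussian when $\theta\in\{0,1\}$. The other values of $\theta$ are the subject of the next statement.

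\begin{Cor}\label{gauss}
Let $\theta\in(0,1)$ and $f\in L^2(\mu)$.
\begin{enumerate}[(i)]
\item If no level is critical for $f$, then $\sigma_\eps^2(f)$ does not depend on $\eps$, and $\Z^N(f)$ converges to $\mathcal N(0,\sigma^2_\eps(f))$ whenever $\theta_N\to\theta$.
\item Suppose that $p_T$ is not a power of $\theta$. Then $\Z^N(f)$ has the same limit for all sequences with $\theta_N\to\theta$ only if no level is critical for $f$.
\item Suppose that $j$ is the only critical level for $f$, that the two values of $\sigma_\eps^2(f)$ differ, and that no level is critical for $\chi_{a_j}$. If $c$ is finite, then $\Z(f)$ is not Gaussian.
\end{enumerate}
\end{Cor}

Under the assumptions of \cite{cgr}, no level is critical for $f(x)=\ph(x_T)$, and (i) gives back their theorem. Section~\ref{sec:var} checks that the variances agree, and that \eqref{var1} reduces to the variance found in \cite{cdgr} for $K=1$. The latter is therefore the asymptotic variance for all $K=o(N)$.\medskip

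Here are two instances of (iii), with $K=\lfloor(1-\theta)N\rfloor$, so that $c=0$. First, keep the assumptions of \cite{cgr}, with $p$ strictly decreasing, but let $p_T=\theta^m$. The two variances differ by $(1-\theta)p_T^2\V_{\pi_{p_T}}(f)$. The limit is then non-Gaussian unless $\ph(X_T)$ is constant on the survival event.

Second, let $T=3$ and include a clock in the state. Particles become immortal at rate $1$ during $[1,2]$, and mortal ones are killed at rate $\log(1/\theta)$ outside $[1,2]$. Then $p_1=p_2=\theta>p_3>\theta^2$, and level $1$ is critical for $\chi_T$. In this example $p^N_T$ itself is not asymptotically normal.

\begin{Cor}\label{curve}
Assume \eqref{regime}. The process $\sqrt N(p^N_t-p_t)_{t\le T}$ converges in distribution, for the uniform norm, to a continuous version of $(\Z(\chi_t))_{t\le T}$. If $\Phi$ is a class that is Donsker for the law of $X_T$, then in $\ell^\infty(\Phi)$
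$$\sqrt N\left(\frac{\gamma^N_T(\ph)}{p^N_T}-\frac{\gamma_T(\ph)}{p_T}\right)\xrightarrow[N\to\infty]{d}\frac1{p_T}\,\Z\Big(\ph(x_T)-\frac{\gamma_T(\ph)}{p_T}\chi_T\Big).$$
\end{Cor}

For $t<T$, $\gamma^N_t$ is not a marginal of $\mu^N$, so that it calls for a separate statement.

\begin{The}\label{time}
Assume \eqref{regime}. Let $\mathcal I$ be a countable set of pairs $(t,\ph)$, $t\le T$, such that the functions $x\mapsto\ph(x_t)$ form a $\mu$-Donsker class. If $\theta<1$, assume also that the corresponding values $p_t$ stay at a positive distance from $\theta,\dots,\theta^m$. Then $\sqrt N(\gamma^N_t(\ph)-\gamma_t(\ph))$ converges in distribution in $\ell^\infty(\mathcal I)$ to a tight limit, which is centered Gaussian if $\theta=1$.
\end{The}

\section{Proof}\label{sec:proof}

\subsection{Overview}

The proofs in \cite{v14,cdgr,cgr} follow the system in continuous time. Here we reveal whole paths in their order of birth. This produces a discrete martingale with small increments, and $\Z^N$ is an average of its conditional expectations (Lemma~\ref{decomp}). That identity yields the limits, and also a lower bound on $\E\|\Z^N\|_\cC$. For the upper bound, we write $\mu^N$ as a conditional expectation of an i.i.d.\ sample with i.i.d.\ weights (Proposition~\ref{spine}).\medskip

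Let $\kappa:=p_T/2$ and define $J=J_N$ by $\theta_N^{J+1}<\kappa\le\theta_N^J$. In the whole of Section~\ref{sec:proof}, \emph{no branching is performed after the $J$-th one}. By Lemma~\ref{L2}, this changes the system with probability $O(1/N)$ and so affects none of the statements. We have
\begin{equation}\label{cap}
\kappa\le w_n\le1,\qquad JK/N\le\log(1/\kappa),\qquad N-K\ge\kappa N\ \text{ if }J\ge1.
\end{equation}
The letter $C$ stands for constants depending only on $p_T$. We use three standard facts.

\begin{enumerate}[(F1)]
\item A sequence converges in distribution in $\ell^\infty(\cC)$ to a tight limit if and only if it is asymptotically tight and its finite-dimensional distributions converge. It is asymptotically tight if and only if its one-dimensional marginals are tight and it is asymptotically uniformly equicontinuous in probability for some semimetric making $\cC$ totally bounded \cite[Theorems 1.5.4 and 1.5.7]{vw}.
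\item A $\mu$-Donsker class is totally bounded for the semimetric $\V_\mu(f-g)^{1/2}$, and $y^2\mu(H>y)\to0$ as $y\to\infty$. Moreover $\lim_{\delta\to0}\limsup_N\E\|\G^N\|_{\cC_\delta}=0$, where $\cC_\delta$ consists of the differences $f-g$ of elements of $\cC$ at distance less than $\delta$ \cite[Corollaries 2.3.12 and 2.3.13]{vw}.
\item (Hoffmann-J\o rgensen) If $S=\sum_kY_k$ is a sum of independent centered Banach-valued variables, the $L^{3/2}$-norm of $\|S\|$ is at most a universal constant times the sum of $\E\|S\|$ and of the $L^{3/2}$-norm of $\max_k\|Y_k\|$ \cite[Theorem 6.20]{lt}.
\end{enumerate}

\subsection{Martingale decomposition}

We draw the whole path of each particle at its birth. Generation $B_0=\{1,\dots,N\}$ consists of i.i.d.\ paths with law $\nu_0:=\mu$, and $\tau_0:=0$. For $1\le j\le J$, $\tau_j$ is the $K$-th smallest killing time among the $N$ current particles. If it is finite, let $A_j$ be the set of survivors and $B_j$ the set of newborns. A newborn with parent $n$ draws its path from $P_{\tau_j}(X^n,\cdot)$. If $\tau_j=\infty$, then $A_j=B_j=\emptyset$ and all later $\tau_i$ are infinite. Finally, $\tau_{J+1}:=\infty$.

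Let $\cG_j$ be generated by the paths and the parents of generations $0,\dots,j$. Given $\cG_{j-1}$, the paths of generation $j$ are i.i.d.\ with law
$$\nu_j:=\frac1{N-K}\sum_{n\in A_j}P_{\tau_j}(X^n,\cdot).$$
Let $\cF_j\subset\cG_{j-1}$ be generated by $\tau_j$, the parents of generations $0,\dots,j-1$, and the paths of these generations stopped at $\tau_j\wedge T$. This is also a filtration.

\begin{Lem}\label{restart}
Given $\cF_j$, the paths of generations $0,\dots,j-1$ are independent with laws $P_{\tau_j}(X^n,\cdot)$. Given $\cF_j$ and the parents of $B_j$, the same holds for generations $0,\dots,j$.
\end{Lem}

\begin{proof}
The first assertion implies the second, which also holds for $j=0$ when $\cF_0$ is generated by the initial positions. Assume the second assertion at rank $j-1$, and work under the corresponding conditional law. There is nothing to prove on $\{\tau_j=\infty\}$. The current paths are independent and Markov after $\tau_{j-1}$, so their finite killing times are distinct by (A). Fix a current particle $n$ and condition on its path, with $\zeta^n=t\le T$. The event $\{\tau_j=\zeta^n\}$ means that exactly $K-1$ other current particles are killed before $t$. It depends only on their paths up to $t$. The Markov property at the now deterministic time $t$ gives the claim on this event, and we sum over $n$.
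\end{proof}

In particular the construction agrees with Definition~\ref{def}. For bounded $f$, set
$$\U^N_i(f):=\frac1{\sqrt N}\sum_{n\in B_i}\big(f(X^n)-\nu_i(f)\big),\qquad\M_j:=\sum_{i=0}^j\U^N_i,$$
and, for $1\le j\le J+1$,
$$\L_j(f):=\M_{j-1}(P_tf)\big|_{t=\tau_j}.$$
The sum defining $\M_J(f)$ is a martingale when its terms are added in order of birth. Since $\nu_iP_t=\nu_i$ for $t\ge\tau_i$, and $\nu_i$ is $\cF_i$-measurable, Lemma~\ref{restart} gives
\begin{equation}\label{condexp}
\L_j(f)=\E[\M_{j-1}(f)|\cF_j]=\E[\M_J(f)|\cF_j].
\end{equation}

For $0\le l\le J$, let $\mu^N_l$ be defined as in \eqref{muN}, using only generations $0,\dots,l$ and the times $\tau_1,\dots,\tau_l$. Put $\Z^N_l:=\sqrt N(\mu^N_l-\mu)$. Then $\Z^N_J=\Z^N$ and
\begin{equation}\label{filter}
\sqrt N\big(\gamma^N_t(\ph)-\gamma_t(\ph)\big)=\Z^N_{\cB_t}\big(\ph(x_t)\big).
\end{equation}

\begin{Lem}\label{decomp}
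For $0\le l\le J$,
\begin{equation}\label{key}
\Z^N_l=\sum_{j=1}^l(\theta_N^{j-1}-\theta_N^j)\,\L_j+\theta_N^l\,\M_l.
\end{equation}
\end{Lem}

\begin{proof}
This is clear for $l=0$, so we compare the increments from $l-1$ to $l$. Both vanish if $\tau_l=\infty$. Otherwise, by the definition of the weights,
$$\sqrt N(\Z^N_l-\Z^N_{l-1})(f)=\theta_N^l\sum_{B_l}f(X^n)-(\theta_N^{l-1}-\theta_N^l)\sum_{A_l}f(X^n).$$
The right-hand side of \eqref{key} increases by $(\theta_N^{l-1}-\theta_N^l)(\L_l-\M_{l-1})+\theta_N^l\U^N_l$, where
$$\sqrt N(\L_l-\M_{l-1})(f)=(N-K)\nu_l(f)-\sum_{A_l}f(X^n).$$
The terms in $\nu_l(f)$ cancel, because $(\theta_N^{l-1}-\theta_N^l)(N-K)=\theta_N^lK$.
\end{proof}

\subsection{$L^2$-estimates}

\begin{Lem}\label{L2}
One has $\E\mu^N=\mu$. The identities \eqref{condexp} and \eqref{key} extend to $L^1(\mu)$. For $f\in L^2(\mu)$, each of $\M_j(f)$, $\L_j(f)$ and $\Z^N_l(f)$ has second moment at most $\|f\|_2^2/\kappa$. The system differs from that of Definition~\ref{def} with probability at most $C/N$.
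\end{Lem}

\begin{proof}
For bounded $f$ all terms of \eqref{key} are centered, which is the unbiasedness known from \cite{bgglr}. With \eqref{cap}, it gives for $g\ge0$
\begin{equation}\label{count}
\E\sum_ng(X^n)\le N\mu(g)/\kappa.
\end{equation}
This allows the extension to $L^1(\mu)$. By orthogonality of the increments, $\E\M_j(f)^2\le N^{-1}\E\sum_nf(X^n)^2\le\|f\|_2^2/\kappa$. The other two bounds follow from \eqref{condexp}, \eqref{key} and convexity. Finally, if a $(J+1)$-th branching is due, then $p^N_T\le\theta_N^{J+1}<p_T/2$, and Chebyshev's inequality applies to $\Z^N(\chi_T)$.
\end{proof}

The next estimate replaces a branching time by a deterministic time.

\begin{Lem}\label{freeze}
For bounded $f$, for $g\in L^2(\mu)$ and for any interval $I\subset[0,\infty]$,
$$\E\Big[\big(\L_j(f)-\M_{j-1}(g)\big)^2\un_{\tau_j\in I}\Big]\le\frac9\kappa\,\sup_{t\in I}\|P_tf-g\|_2^2.$$
\end{Lem}

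\begin{proof}
By monotone convergence we may take $I=[s,t]$. On $\{\tau_j\in I\}$ we have $P_{\tau_j}(P_tf-P_sf)=P_{\tau_j}f-P_sf$, hence
$$\L_j(f)-\M_{j-1}(g)=\L_j(P_tf-P_sf)+\M_{j-1}(P_sf-g).$$
Apply Lemma~\ref{L2} to both terms.
\end{proof}

\subsection{Convergence of empirical measures at branching times}

For $1\le j\le J$ and $t\le T$, the definition of $p^N_t$ shows that
\begin{equation}\label{dual}
\{\tau_j\le t\}=\{p^N_t\le\theta_N^j\}.
\end{equation}
Since $p^N_t\to p_t$ in probability, this locates the branching times.

\begin{Lem}\label{lln}
Let $j=j_N\in[1,J]$ satisfy $\theta_N^j\to v\in[p_T,1]$. For bounded $g$, $(\nu_j(g)-\pi_v(g))\un_{\tau_j\le T}\to0$ in probability.
\end{Lem}

\begin{proof}
Let $\bar\mu:=\E[\mu^N_{j-1}|\cF_j]$. By Lemma~\ref{L2}, $\bar\mu(f)\to\mu(f)$ in probability for bounded $f$. By Lemma~\ref{restart}, on $\{\tau_j\le T\}$ the restriction of $\bar\mu$ to $\{\zeta>\tau_j\}$ is $\theta_N^j\nu_j$. The sets $\{\zeta>\tau_j\}$ and $\{\zeta>a(v)\}$ are nested, so on that event
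$$|\theta_N^j\nu_j(g)-\bar\mu(g\chi_{a(v)})|\le\|g\|_\infty\,|\theta_N^j-\bar\mu(\chi_{a(v)})|.$$
The right-hand side tends to $0$, and $\bar\mu(g\chi_{a(v)})\to v\pi_v(g)$.
\end{proof}

\subsection{Finite-dimensional convergence}\label{sec:fidi}

We now prove Theorem~\ref{main}(ii). The second moments of $\Z^N_l(f)$ and $\Z(f)$ are bounded by a constant times $\|f\|_2^2$, so it is enough to treat bounded functions.

\paragraph{The case $\theta<1$.} For large $N$ we have $J\ge m$. For $1\le i\le m$, let $\widetilde\U^N_i:=\U^N_i$ on $\{\tau_i\le T\}$. On the complement, define it by the same formula from $K$ auxiliary i.i.d.\ paths with law $\pi_{\theta^i}$, centered accordingly. Let $\widetilde\U^N_0:=\U^N_0$. Given the previous generations and auxiliary paths, $\widetilde\U^N_i(g)$ is a sum of i.i.d.\ centered terms of size $O(N^{-1/2})$. By Lemma~\ref{lln}, its conditional variance converges in probability to the variance of $\U_i(g)$. Its conditional characteristic function therefore converges in probability to that of $\U_i(g)$. By successive conditioning, $(\widetilde\U^N_i)_{i\le m}$ converges to $(\U_i)_{i\le m}$ in finite-dimensional distributions.

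Set $\eps^N_j:=-$ if $\tau_j\le a_j$ and $\eps^N_j:=+$ otherwise. As $\mu(a_j\le\zeta\le b_j)=0$, \eqref{count} shows that $\tau_j\notin[a_j,b_j]$ almost surely. By \eqref{dual}, for every $\delta>0$ the following holds with probability tending to one:
\begin{itemize}
\item $\tau_j\in[a_j-\delta,a_j)$ if $\eps_j^N=-$;
\item $\tau_j\in(b_j,b_j+\delta]$ if $\eps^N_j=+$ and $\theta^j>p_T$;
\item $\tau_j=\infty$ if $\eps^N_j=+$ and $\theta^j=p_T$; and $\tau_{m+1}=\infty$.
\end{itemize}
The number of branchings is then $m_{\eps^N}$. Applying Lemma~\ref{freeze} to these intervals with $g=f_j^\pm$, and letting $\delta\to0$, we get
$$\L_j(f)=\M_{j-1}\big(f_j^{\eps^N_j}\big)+o_\P(1).$$
By \eqref{key}, $\Z^N(f)$ thus equals, up to $o_\P(1)$, the right-hand side of \eqref{Yeps} with $(\widetilde\U^N,\eps^N)$ in place of $(\U,\eps)$. The same is true of $\Z^N_l(f)$, $l\le m$, with $m_\eps\wedge l$ in place of $m_\eps$.

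Consider finitely many functions $f$, including the $\chi_{a_j}$, and let $(\U,\eps')$ be a subsequential joint limit of $\eps^N$ and of the finitely many values of $\widetilde\U^N$ involved. By \eqref{dual},
$$\eps^N_j=-\quad\Longleftrightarrow\quad\Z^N(\chi_{a_j})\le\sqrt N(\theta_N^j-\theta^j),$$
and the threshold tends to $c_j$. Hence $\Y^{\eps'}(\chi_{a_j})\le c_j$ on $\{\eps'_j=-\}$, and $\Y^{\eps'}(\chi_{a_j})\ge c_j$ on $\{\eps'_j=+\}$. Equality has probability zero, because each $\Y^\eps(\chi_{a_j})$ has positive variance by \eqref{vareps}. Induction on $j$ gives $\eps'=\eps^*$. This proves the convergence of $\Z^N$, and also the joint convergence of $\Z^N_0,\dots,\Z^N_m$.

\paragraph{The case $\theta=1$.} Put $l(u):=\lfloor\log u/\log\theta_N\rfloor$, so that $l(\kappa)=J$ and $\theta_N^{l(u)}\to u$ uniformly. Write $f_u:=P_{a(u)}f$. For $v\in[\kappa,1]$, \eqref{key} reads
\begin{equation}\label{integral}
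\Z^N_{l(v)}(f)=\int_{\theta_N^{l(v)}}^1\L_{l(u)+1}(f)\,du+\theta_N^{l(v)}\M_{l(v)}(f).
\end{equation}
If $u<p_T$, then $\tau_{l(u)+1}=\infty$ with probability tending to one, and $f_u=f$. For all $u\in(p_T,1)$ outside a countable set, $a(u)=b(u)$ and $t\mapsto P_tf$ is $L^2$-continuous at $a(u)$. Indeed $a$ is injective there and $t\mapsto\|P_tf\|_2$ is monotone. For such $u$, \eqref{dual} gives $\tau_{l(u)+1}\to a(u)$ in probability. By Lemma~\ref{freeze}, for almost every $u$,
$$\L_{l(u)+1}(f)-\M_{l(u)}(f_u)\to0$$
in probability. These differences are uniformly bounded in $L^2$, so they tend to zero in $L^1(du\otimes\P)$. Since $i\le l(u)$ means $u\le\theta_N^i$, we obtain
\begin{equation}\label{approx}
\Z^N_{l(v)}(f)=\sum_{i=0}^J\U^N_i(g_{\theta_N^i})+o_\P(1),\qquad g_w:=\un_{w\ge v}\Big(vf+\int_v^wf_u\,du\Big).
\end{equation}
A linear combination of such variables, for several pairs $(v,f)$, has the same form. Its family $(g_w)$ is bounded, and continuous in supremum norm except at finitely many $w$.

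In order of birth, the sum in \eqref{approx} is a martingale with increments $O(N^{-1/2})$. As $K/N=\theta_N^{-i}(\theta_N^i-\theta_N^{i+1})$, its conditional variances add up to
$$\V_\mu(g_1)+\int_{\theta_N^{J+1}}^{\theta_N}\theta_N^{-l(w)}\,\un_{\tau_{l(w)}\le T}\,\V_{\nu_{l(w)}}\big(g_{\theta_N^{l(w)}}\big)\,dw.$$
By \eqref{dual}, Lemma~\ref{lln} and bounded convergence, this tends in probability to
\begin{equation}\label{rawvar}
\V_\mu(g_1)+\int_{p_T}^1\V_{\pi_w}(g_w)\,\frac{dw}w.
\end{equation}
The martingale central limit theorem \cite[Corollary 3.1]{hh} shows that the field $(v,f)\mapsto\Z^N_{l(v)}(f)$ has centered Gaussian finite-dimensional limits. For $v=\kappa$ and $w\ge\kappa$ we have $g_w=\int_0^wf_u\,du$, and \eqref{rawvar} equals \eqref{var1} by Section~\ref{sec:var}.\qed

\subsection{Comparison with an independent sample}

\begin{Pro}\label{lower}
For every class $\cC$ and every $y>0$,
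$$\E\|\G^N\|_\cC\le\frac2\kappa\,\E\|\Z^N\|_\cC,\qquad\P\Big(\max_{l\le J}\|\Z^N_l\|_\cC>y\Big)\le\frac Cy\,\E\|\Z^N\|_\cC.$$
\end{Pro}

\begin{proof}
Set $\L_0:=0$ and recall that $\L_{J+1}=\M_J$. By \eqref{key}, $\Z^N=\sum_{j=1}^{J+1}\theta_N^{j-1}(\L_j-\L_{j-1})$. By \eqref{condexp}, the partial sums of this expression are the $\E[\Z^N|\cF_j]$. Summation by parts then gives
$$\M_J=\theta_N^{-J}\,\Z^N-\sum_{j=1}^J(\theta_N^{-j}-\theta_N^{1-j})\,\E[\Z^N|\cF_j].$$
Hence $\E\|\M_J\|_\cC\le2\kappa^{-1}\E\|\Z^N\|_\cC$. The first claim follows, since $\M_0=\E[\M_J|\cG_0]$ has the law of $\G^N$. For the second, \eqref{key} bounds $\|\Z^N_l\|_\cC$ by the largest of the $\|\L_j\|_\cC$ and $\|\M_j\|_\cC$. Both sequences are submartingales ending at $\|\M_J\|_\cC$, and Doob's inequality applies.
\end{proof}

The opposite comparison combines two classical devices. One is the estimation of a sum over a tree along a random line of descent \cite{knuth,lpp}. The other is Le Cam's Poissonization argument, as used for the bootstrap in \cite{gz}. The \emph{family} of an initial particle $k$ consists of $k$ and its descendants.

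\begin{Pro}\label{spine}
On an extension of the probability space there are i.i.d.\ pairs $(W_k,\xi_k)_{k\le N}$, with $W_k$ real and independent of $\xi_k\sim\mu$, such that $\E W_k^4\le C$ and, for $f\in L^1(\mu)$,
\begin{equation}\label{family}
\sum_{n\text{ in the family of }k}w_nf(X^n)=\E[W_kf(\xi_k)|\cG_J].
\end{equation}
Moreover $\xi_k=X^k$ if $k$ has no child.
\end{Pro}

\begin{proof}
\emph{Step 1: marks.} Give each initial particle $k$ a mark. Suppose that, at the $j$-th branching, mark $k$ is carried by a survivor, and that this survivor receives $d_{jk}$ children. The mark then goes to a uniformly chosen member of the group formed by the survivor and these children, and we set $D_{jk}:=\theta_N(1+d_{jk})$. In all other cases, including $\tau_j=\infty$, the mark stays and $D_{jk}:=1$. Let $\xi_k$ be the path of its final carrier.

Given $\cG_J$, the mark ends at a given member $n$ of the family with probability $\prod_j(1+d_{jk})^{-1}$. The product runs along the line leading to $n$, over the $j$ with $\tau_j<\zeta^n$. Therefore \eqref{family} holds with $\prod_{j=1}^JD_{jk}$ in place of $W_k$.\smallskip

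\emph{Step 2: Poissonization.} Let $\lambda:=K/(N-K)$ and $q:=1-e^{-1}$. For each newborn of $B_j$, draw a Poisson number of balls with mean $1$. Give the first ball, if any, to its parent, and the others to independent uniform elements of $A_j$. If the carrier of mark $k$ just before the branching is in $A_j$, let $Y_{jk}$ be the number of balls it gets. Otherwise let $Y_{jk}$ be a new independent Poisson variable with mean $\lambda$. Define
$$W_k:=\prod_{j=1}^J\Big(1+\frac{\theta_N}q\,(Y_{jk}-\lambda)\Big).$$
Given $\cG_J$ and the moves of the marks, the factors are independent. In the first case $Y_{jk}$ has conditional mean $qd_{jk}+(1-q)\lambda$, because each newborn has on average $1-q$ balls beyond the first. Since $\theta_N(1+\lambda)=1$, the $j$-th factor has conditional mean $D_{jk}$ in both cases. This proves \eqref{family}.\smallskip

\emph{Step 3: the joint law.} Suppose first that the marks never move, so that $\xi_k=X^k$. Given $\cG_{j-1}$ and the earlier balls, the $j$-th branching throws a Poisson number of balls, with mean $K$, independently and uniformly into $A_j$. Hence the $Y_{jk}$ are i.i.d.\ Poisson with mean $\lambda$, and independent of $(\xi_k)_{k\le N}$.

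The moves do not change the law of $(Y,\xi)$. Indeed, condition on $\cF_j$, on the parents of $B_j$, and on the auxiliary variables drawn up to the $j$-th branching. The latter involve only the sets of survivors, the parents and independent randomness. So by Lemma~\ref{restart} the current particles continue independently from their histories up to $\tau_j$, and all later rules ignore their labels. A survivor and its newborn children have the same history. Passing a mark among them thus amounts to a permutation of labels, which preserves the conditional law of $(Y,\xi)$. We can therefore suppress the moves one branching at a time.

Finally, with $\alpha:=\theta_N/q$, each factor of $W_k$ has fourth moment
$$1+6\alpha^2\lambda+4\alpha^3\lambda+\alpha^4(\lambda+3\lambda^2)\le1+CK/N,$$
because $\theta_N\lambda=K/N$. By \eqref{cap}, $\E W_k^4\le e^{CJK/N}\le C$.
\end{proof}

Set $\Sb^N:=N^{-1/2}\sum_kW_k(\delta_{\xi_k}-\mu)$. Since $\mu^N$ has mass one, $\Z^N=\E[\Sb^N|\cG_J]$. The first bound below is the usual multiplier inequality (see \cite[Section 2.9]{vw}).

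\begin{Lem}\label{upper}
Let $\cC$ be a class with $h:=\sup_{y>0}y^2\mu(H>y)<\infty$. For $0\le k_0<N$,
\begin{align}
\E\|\Z^N\|_\cC\le\E\|\Sb^N\|_\cC&\le C\Big(\max_{k_0<k\le N}\E\|\G^k\|_\cC+k_0\,\mu(H)N^{-1/4}\Big),\label{mult}\\
\big(\E\|\Z^N\|_\cC^{3/2}\big)^{2/3}&\le C\Big(\max_{k\le N}\E\|\G^k\|_\cC+\sqrt h\Big).\label{moment}
\end{align}
\end{Lem}

\begin{proof}
The sequence $e_k:=\sqrt k\,\E\|\G^k\|_\cC$, with $e_0:=0$, is non-decreasing and $e_k\le k\mu(H)$. Write $W_k=\int_0^\infty(\un_{W_k>y}-\un_{W_k<-y})dy$ and let $n(y):=\#\{k:|W_k|>y\}$. Conditioning on the $W_k$ gives
$$\sqrt N\,\E\|\Sb^N\|_\cC\le2\int_0^\infty\E\,e_{n(y)}\,dy.$$
Now $e_n\le\sqrt n\max_{k_0<k\le N}\E\|\G^k\|_\cC+e_{k_0}\un_{n\ge1}$. Since $\E W_1^4\le C$,
$$\int_0^\infty\E\sqrt{n(y)}\,dy\le C\sqrt N,\qquad\int_0^\infty\P(n(y)\ge1)\,dy=\E\max_k|W_k|\le CN^{1/4}.$$
This proves \eqref{mult}. Next, $\P(\max_k|W_k|H(\xi_k)>y\sqrt N)\le h\,\E W_1^2/y^2$. Thus \eqref{moment} follows from Jensen's inequality, (F3) applied to finite subclasses, and \eqref{mult} with $k_0=0$.
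\end{proof}

\subsection{Proof of the main result}

\paragraph{Sufficiency in Theorem~\ref{main}(i).} Let $\cC$ be $\mu$-Donsker. Apply \eqref{mult} to $\cC_\delta$, and let $N\to\infty$, then $k_0\to\infty$. By (F2),
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_N\E\|\Z^N\|_{\cC_\delta}=0.
\end{equation}
The marginals are tight by Lemma~\ref{L2}, and (F1) applies.\qed

\paragraph{Necessity in Theorem~\ref{main}(i).} Proposition~\ref{lower} is about expectations, whereas tightness controls only probabilities. We first derive the missing integrability.

We may assume that $\mu(f)=0$ on $\cC$, and we drop $\cC$ from the norms. By asymptotic tightness, the finite variables $\|\Z^N\|$, $N\ge2$, are bounded in probability. For $r>0$, let $\Z^{N,r}$, $\G^{N,r}$, $\Sb^{N,r}$ and $\beta^r$ be the elements of $\ell^\infty(\cC)$ obtained by applying $\Z^N$, $\G^N$, $\Sb^N$ and $\mu$ to the functions $f\un_{H\le r}$. Put
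$$h(r):=\sup_{y\le r}y^2\mu(H>y),\qquad E_N(r):=\max_{k\le N}\E\|\G^{k,r}\|<\infty.$$
Note that $\|\beta^r\|\le\mu(H\un_{H\le r})\le2\sqrt{h(r)}$. So Lemma~\ref{upper} applies to the truncated class with $h\le Ch(r)$.\smallskip

\emph{Step 1: the truncated class.} We claim that there are $\alpha_0>0$ and $R<\infty$ such that, for $N\ge2$,
\begin{equation}\label{step1}
N\mu(H>r)\le\alpha_0\quad\Longrightarrow\quad E_N(r)+\sqrt N\|\beta^r\|\le C\big(R+\sqrt{h(r)}\big).
\end{equation}
Let $\delta\in(0,1/2)$ and $\alpha_0:=\kappa\delta/2$, and choose $R$ with $\P(\|\Z^k\|>R)\le\delta/2$ for all $k\ge2$. Let $2\le k\le N$. By \eqref{count}, the system of size $k$ contains a particle with $H>r$ with probability at most $\delta/2$. So there is an event $D$ of probability at least $1-\delta$ on which
$$\|\Z^{k,r}+\sqrt k\,\beta^r\|=\|\Z^k\|\le R.$$
By H\"older's inequality and \eqref{moment},
$$\E\big[\|\Z^{k,r}\|\un_{D^c}\big]\le\varrho:=C\delta^{1/3}\big(E_N(r)+\sqrt{h(r)}\big).$$
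As $\Z^{k,r}$ is centered, we get $\P(D)\sqrt k\|\beta^r\|\le R+\varrho$, and then $\E\|\Z^{k,r}\|\le2(R+\varrho)$. Proposition~\ref{lower} and the inequality $\E\|\G^{1,r}\|\le\sqrt2\,\E\|\G^{2,r}\|$ yield $E_N(r)\le C(R+\varrho)$. For $\delta$ small enough, depending only on $p_T$, the term $E_N(r)$ in $\varrho$ is absorbed by the left-hand side. This proves \eqref{step1}.\smallskip

\emph{Step 2: the function $h$ is bounded.} Suppose not. Then there are arbitrarily large $r$ such that $r^2\mu(H>r)\ge h(r)/2$ and $h(r)\ge R^2$. For such $r$, write $u:=\mu(H>r)$, which tends to $0$. Take $N:=\lfloor\alpha/u\rfloor$, where $\alpha\le\alpha_0$ will be fixed below. Thus $r/\sqrt N\ge\sqrt{h(r)/(2\alpha)}$.

Let $D_k$ be the event that the initial particle $k$ has no child and $H(X^k)>r$. By \eqref{cap}, for large $r$,
$$\P(D_k)\ge u\Big(1-\frac1{N-K}\Big)^{JK}\ge q_0u,$$
where $q_0>0$ depends only on $p_T$. The event $D_k$ belongs to $\cG_J$ and implies $H(\xi_k)>r$. Apply \eqref{family} to $\un_{H>r}$ in the other families, and use the independence of the pairs $(W_l,\xi_l)$. This gives
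$$\P\big(D_k\cap\{H(X^n)>r\text{ for some }n\ne k\}\big)\le\kappa^{-1}N\,\E|W_1|\,u^2\le C\alpha u.$$
Likewise, by isolating the $k$-th term of $\Sb^{N,r}$ and using \eqref{mult} and \eqref{step1},
$$\E\big[\|\Z^{N,r}\|\un_{D_k}\big]\le\E\big[\|\Sb^{N,r}\|\un_{H(\xi_k)>r}\big]\le u\big(\E\|\Sb^{N,r}\|+C\|\beta^r\|\big)\le Cu\sqrt{h(r)}.$$
So, if $\alpha$ is small enough, there is an event $D'_k\subset D_k$ of probability at least $q_0u/2$ on which $k$ is the only particle with $H>r$ and $\|\Z^{N,r}\|\le C\sqrt{h(r)}$. On $D_k'$,
$$\Z^N(f)=N^{-1/2}w_kf(X^k)+\Z^{N,r}(f)+\sqrt N\beta^r(f).$$
Therefore $\|\Z^N\|\ge(\kappa/\sqrt{2\alpha}-C)\sqrt{h(r)}\ge\sqrt{h(r)}$ on $D_k'$, once $\alpha$ is fixed small enough. The $D'_k$ are disjoint, so $\P(\|\Z^N\|\ge\sqrt{h(r)})\ge q_0\alpha/4$ for arbitrarily large $r$. This contradicts boundedness in probability.\smallskip

\emph{Step 3: conclusion.} By Step 2, $H$ is integrable. Letting $r\to\infty$ in \eqref{step1} with $N$ fixed gives $\sup_N\E\|\G^N\|<\infty$. In particular $\cC\subset L^2(\mu)$, by the classical converse to the real central limit theorem. By \eqref{moment}, $\|\Z^N\|$ is bounded in $L^{3/2}$, hence uniformly integrable. Take the semimetric provided by (F1) for $\Z^N$, and define $\cC_\delta$ with it. Uniform integrability turns equicontinuity in probability into \eqref{equi}. Proposition~\ref{lower} transfers \eqref{equi} to $\G^N$, and $\cC$ is $\mu$-Donsker by (F1).\qed

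\paragraph{Proof of Corollary~\ref{curve}.} The functions $\chi_t$, with $t$ rational or equal to $T$, form a $\mu$-Donsker class by Donsker's classical theorem. By right-continuity, these times determine the uniform norm. The limit is continuous by \eqref{equi} and the continuity of $p$. In the second assertion, the left-hand side equals $\big(\Z^N(\ph(x_T))-\gamma_T(\ph)p_T^{-1}\Z^N(\chi_T)\big)/p^N_T$. Evaluating the envelope on a killed path shows that $\sup_\Phi|\gamma_T(\ph)|<\infty$. Theorem~\ref{main} and Slutsky's lemma conclude.\qed

\paragraph{Proof of Theorem~\ref{time}.} Let $\cC$ be the class of the statement. By Proposition~\ref{lower} and \eqref{equi}, the fields $\Z^N_l$ are asymptotically equicontinuous on $\cC$, uniformly in $l$. Also $\sup_t|p^N_t-p_t|\to0$ in probability.

If $\theta<1$, then with probability tending to one, $\cB_t=\max\{j:\theta^j\ge p_t\}$ for all times $t$ occurring in $\mathcal I$. The result follows from \eqref{filter}, Section~\ref{sec:fidi} and (F1).

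Let $\theta=1$. We check that $v\mapsto\Z^N_{l(v)}(f)$ is asymptotically equicontinuous on $[\kappa,1]$ for fixed $f\in L^2(\mu)$. By Proposition~\ref{lower} and Lemma~\ref{L2}, we may take $f$ bounded. For the integral in \eqref{integral}, use the Cauchy-Schwarz inequality and Lemma~\ref{L2}. For $\M_{l(v)}(f)$, note that if $v<v'$ then at most $K+N\log(v'/v)$ particles are born in generations $l(v')+1,\dots,l(v)$. Each contributes a martingale increment bounded by $2\|f\|_\infty/\sqrt N$. By the maximal Azuma-Hoeffding inequality, for large $N$ the oscillation over an interval of length $\delta$ exceeds $y$ with probability at most $2\exp(-y^2/(C\|f\|_\infty^2\delta))$. Summing over $O(1/\delta)$ intervals gives the equicontinuity.

Since $\cC$ is totally bounded, Section~\ref{sec:fidi} and (F1) show that $(v,f)\mapsto\Z^N_{l(v)}(f)$ converges in $\ell^\infty([\kappa,1]\times\cC)$ to a centered Gaussian field. Finally, with probability tending to one, $p^N_t\le\theta_N^{\cB_t}\le p^N_t/\theta_N$ for all $t$. Hence $\theta_N^{\cB_t}\to p_t$ uniformly, and \eqref{filter} equals $\Z^N_{l(p_t)}(\ph(x_t))+o_\P(1)$ uniformly on $\mathcal I$.\qed

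\section{Supplementary material}\label{sec:supp}

\subsection{Formulations of the asymptotic variance}\label{sec:var}

The two regimes can be treated together. If $\theta=1$, let $f_u:=P_{a(u)}f$ and $\Lambda(dw):=\un_{[p_T,1]}(w)\,dw/w$. If $\theta<1$, fix $\eps$ and let $f_u:=f_j^{\eps_j}$ for $\theta^j\le u<\theta^{j-1}$, $j\le m_\eps$. Let $f_u:=f$ for $u<\theta^{m_\eps}$, and $\Lambda:=(1-\theta)\sum_{j=1}^{m_\eps}\delta_{\theta^j}$. With $g_w:=\int_0^wf_u\,du$, formula \eqref{Yeps} becomes $\sum_{i\le m_\eps}\U_i(g_{\theta^i})$. In both cases, the variance to compute is
$$\V_\mu(g_1)+\int\V_{\pi_w}(g_w)\Lambda(dw).$$
Let $\psi(u):=\V_\mu(f_u)$. As $u$ decreases, $f_u$ is a martingale under $\mu$, so $\mathrm{Cov}_\mu(f_u,f_{u'})=\psi(u\vee u')$. If $w$ is in the support of $\Lambda$ and $u<w$, then $f_u-f_w$ vanishes outside $\{\zeta>a(w)\}$ and is orthogonal to $1$ and $f_w$. Hence, for $u,u'<w$,
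$$\mathrm{Cov}_{\pi_w}(f_u,f_{u'})=\V_{\pi_w}(f_w)+\big(\psi(u\vee u')-\psi(w)\big)/w.$$
After integration in $(u,u')$, the variance becomes
$$\int w^2\V_{\pi_w}(f_w)\Lambda(dw)+\int_0^12u\,\psi(u)\Big[1+\int_{w>u}\frac{\Lambda(dw)}w\Big]du-\int w\,\psi(w)\Lambda(dw).$$
If $\theta=1$, the bracket is $1/(u\vee p_T)$. If $\theta<1$, it is $\theta^{1-j}$ on $[\theta^j,\theta^{j-1})$ for $j\le m_\eps$, and $\theta^{-m_\eps}$ below $\theta^{m_\eps}$. In both cases the last two terms add up to $\int_0^1\psi(u)du$. This gives \eqref{var1} and \eqref{vareps}.\medskip

Now take $f(x)=\ph(x_T)$ and put $V(v):=\V_{\pi_v}(P_{a(v)}f)$. If $g$ vanishes outside $\{\zeta>a(v)\}$, then $\V_\mu(g)=v\V_{\pi_v}(g)+(1/v-1)\mu(g)^2$. Under the assumptions of \cite{cgr}, \eqref{vareps} therefore equals
$$\theta^{2m}\V_{\pi_{\theta^m}}(f)+m(1/\theta-1)\gamma_T(\ph)^2+\sum_{j=1}^m(\theta^{2j-1}-\theta^{2j+1})V(\theta^j),$$
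which is the variance obtained there. In the same way, \eqref{var1} equals the variance of \cite{cdgr}, namely
$$p_T^2\V_{\pi_{p_T}}(f)-\log(p_T)\gamma_T(\ph)^2+2\int_{p_T}^1vV(v)\,dv.$$

\subsection{Critical levels}

\begin{proof}[Proof of Corollary~\ref{gauss}]
(i) The variable $\Y^\eps(f)$ does not depend on $\eps$, and every subsequence has a further subsequence satisfying \eqref{regime}.\smallskip

(ii) By \eqref{select}, $\eps^*=(-,\dots,-)$ if $c=+\infty$, and $\eps^*=(+,\dots,+)$ if $c=-\infty$. By \eqref{vareps} and the orthogonality used above, the two limiting variances differ by
$$\sum_{j=1}^m(\theta^{j-1}-\theta^{j+1})\,\|f_j^+-f_j^-\|_2^2.$$
This vanishes only if no level is critical.\smallskip

(iii) The variable $Y:=\Y^\eps(\chi_{a_j})$ does not depend on $\eps$, and $\Y^\eps(f)$ takes two forms $G^\pm$ according to $\eps_j$, with variances $\sigma^2_\pm$. The vector $(G^-,G^+,Y)$ is Gaussian and
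$$\Z(f)=G^-\un_{Y\le c_j}+G^+\un_{Y>c_j}.$$
With $d:=f_j^+-f_j^-$, formula \eqref{Yeps} gives
$$G^+-G^-=(\theta^{j-1}-\theta^j)\sum_{i<j}\U_i(d)-\un_{\theta^j=p_T}\,\theta^j\,\U_j(f).$$
On the other hand, $Y$ is a linear combination of variables $\U_i(g)$, with $i<j$ and $g$ almost surely determined by the path strictly before $a_j$. The function $d$ is orthogonal in $L^2(\mu)$ to every such function, and the density of $\pi_{\theta^i}$ is one of them. Hence $G^+$ and $G^-$ have the same covariance $\beta$ with $Y$. It follows that, for real $z$,
$$\E\,e^{z\Z(f)}=e^{z^2\sigma_-^2/2}\,\P(Y+z\beta\le c_j)+e^{z^2\sigma_+^2/2}\,\P(Y+z\beta>c_j).$$
Expanding at $z=0$, we see that $\Z(f)$ is centered with variance $\sigma_-^2\P(Y\le c_j)+\sigma_+^2\P(Y>c_j)$. This is strictly less than $\bar\sigma^2:=\max(\sigma_-^2,\sigma_+^2)$. Yet on at least one half-line, $\E\,e^{z\Z(f)}$ is bounded below by a positive constant times $e^{z^2\bar\sigma^2/2}$. So $\Z(f)$ is not Gaussian.
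\end{proof}

\end{document}
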